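# Gawron's conjecture on twins in permutations is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct permutations of length $n$ in which any two disjoint order-isomorphic subsequences have length $O(n^{2/3-c})$, for an absolute constant $c>0$. This disproves Gawron's conjecture, and the case $r=2$ of a conjecture of Dudek, Grytczuk and Ruciński on ordered $r$-matchings. We also obtain a polynomial improvement of the upper bound for twins in words, and disprove a conjecture of Bukh and Zhou on common subsequences of i.i.d. permutations.

## 1. Introduction

*Twins* in a permutation are two disjoint order-isomorphic subsequences. Let $\tau(n)$ be the largest length of twins guaranteed in every permutation of length $n$. Gawron [7] showed that $\tau(n)=O(n^{2/3})$ and conjectured that this is sharp. The conjectured bound holds for almost all permutations [3, 5]. The best general lower bound is $\tau(n)\ge n^{3/5}/8$, due to Bukh and Rudenko [3].

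Dudek, Grytczuk and Ruciński [6] studied the analogous function $t^{(r)}(n)$ for ordered $r$-uniform matchings with $n$ edges. They proved that the largest twins in a random matching have size $\Theta(n^{2/(r+1)})$, and conjectured that $t^{(r)}(n)$ has this order for every $r\ge2$. Permutations are special ordered matchings, so $t^{(2)}(n)\le\tau(n)$. Our main result refutes both conjectures.

**Theorem 1.** *There is an absolute constant $c>0$ such that $\tau(n)=O(n^{2/3-c})$.*

The constant is very small. We do not determine the true exponent, and the conjecture of [6] remains open for $r\ge3$.

One ingredient also applies to two related problems. Let $\mathrm{LT}(k,n)$ be the largest length of two disjoint equal subsequences guaranteed in every word of length $n$ over $k$ letters. For large $n$, the known bounds were $\Omega(nk^{-2/3})$ [4] and $O(nk^{-1/2})$ [1, 4]. Bukh and Zhou [4] also conjectured that two i.i.d. permutations of $[n]$, from any distribution, have expected longest common subsequence at least $\sqrt n$. Houdré and Xu [8] proved the lower bound $n^{1/3}$. Kammoun [9] proved the conjecture for conjugation-invariant distributions and large $n$.

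**Theorem 2.**

*(a) $\mathrm{LT}(k,n)=O(nk^{-3/5}\log k)$ for $k\ge2$ and $n\ge k^{7/5}$.*

*(b) For some distribution on permutations of $[n]$, two independent samples have expected longest common subsequence $O(n^{1/3})$.*

Part (b) is sharp by [8]. Finally, the exponent in the lower bound for $t^{(r)}(n)$ in [6] is exponentially small in $r$, and the authors ask for an inverse polynomial. A short argument gives one.

**Proposition 3.** $t^{(r)}(n)=\Omega_r(n^{1/r})$.

*Proof.* Split the vertices into $N=\lfloor(n/2)^{1/r}\rfloor$ intervals of length at most $2rn/N$. While more than $n/2$ edges remain, some two have their $j$th vertices in the same interval for every $j$. Put one in each twin, and delete the at most $2r^2n/N$ edges meeting these intervals. There are at least $N/(4r^2)$ rounds. Different rounds use different intervals, so the two submatchings are isomorphic. ∎

**Plan.** Our permutation sorts the positions of a word by letter, and orders the occurrences of each letter in a special random way. The word (Section 3) limits twins that match equal letters. Twins that match different letters yield common subsequences of two independent orders, after a monotone relabelling that we do not control. Theorem 7 supplies orders that beat the square-root law under every such relabelling. We deduce Theorem 1 in Section 4 and prove Theorem 7 in Section 5.

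## 2. Two counting lemmas

Logarithms are binary. A *chain* is a set of pairs totally ordered by the coordinatewise order. It is *strict* if any two of its pairs differ in both coordinates.

A chain in $[N]^2$ has fewer than $2N$ elements. It is the union of a chain with distinct first coordinates and a chain with distinct second coordinates. There are at most $\binom{N+u-1}{u}^2\le(9N/u)^{2u}$ chains of size $u$, and $2^{O(N)}$ chains in total.

**Lemma 4.** *Suppose a finite set carries a symmetric relation $\sim$ in which each element is related to at most a $\theta$-fraction of the set. Let $\sigma_1,\dots,\sigma_N$ be independent uniform elements, and put $u=\lceil18N\sqrt\theta\rceil$. With probability at least $1-2\cdot4^{-u}$, every chain of pairs $(a,a')$ with $a\ne a'$ and $\sigma_a\sim\sigma_{a'}$ has size less than $2u$.*

*Proof.* A chain of off-diagonal pairs, viewed as a digraph, is acyclic: the two arcs at the largest vertex of a cycle would be incomparable. If its second coordinates are distinct, expose the $\sigma_a$ in topological order. Each pair then contributes a probability factor at most $\theta$. The case of distinct first coordinates is symmetric. The union bound gives $2(9N/u)^{2u}\theta^u\le2\cdot4^{-u}$. ∎

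**Lemma 5.** *Order a set first by a fixed ordered partition into groups, and then by independent uniform keys. Fix a set $\mathcal C$ of candidate pairs. Consider the event that $\mathcal C$ contains a chain of $N$ pairs, using $2N$ distinct elements, in which one of the two sides meets at most $T$ groups. Its probability is at most $(e^2|\mathcal C|T/N^2)^N$.*

*Proof.* Fix the $N$ pairs, and condition on the keys of the other side. If the chosen side has $n_j$ elements in group $j$, the probability of the required order is at most $\prod_j1/n_j!\le T^N/N!$. Multiply by $\binom{|\mathcal C|}{N}$. ∎

## 3. Words with short twins

We randomize the quadratic construction of Beame, Blais and Huynh-Ngoc [2] and Bukh and Zhou [4]. The idea of substituting such orders into a word with short twins also appears in [4].

Let $p$ be a large prime and $1\le m\le\sqrt p$. Choose $A\subset\mathbb F_p$ of size $m$ so that each set $s+tA$, with $t\ne0$, has $O(\log p)$ elements in every interval of length $p/m$. A random set works, by Chernoff's inequality.

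The *letters* are the $k=mp^2$ polynomials of degree at most two whose $x^2$-coefficient lies in $A$. A *name* is a pair $(i,v)\in\mathbb F_p^2$, identified with the set of $b=mp$ letters $f$ satisfying $f(i)=v$. Note that

$$\text{each letter lies in $p$ names, and two distinct letters share at most two names.}\tag{1}$$

Split the name $(i,v)$ into $m$ *slabs* according to $\lfloor mf'(i)/p\rfloor$, where $f'(i)\in\{0,\dots,p-1\}$. A *block* with this name lists the slabs in increasing order, each slab in uniformly random order. Our word is the concatenation of $B\ge p^2$ independent blocks with uniformly random names. Below, "whp" means with probability tending to one as $p\to\infty$.

**Lemma 6.** *Whp any two disjoint equal subsequences of this word have length $O(B\log p)$.*

*Proof.* Distinct names with the same $i$ are disjoint. For $i\ne i'$, the common letters of $(i,v)$ and $(i',v')$ are $f=\ell+\alpha(x-i)(x-i')$, where $\alpha\in A$ and $\ell$ is a fixed linear polynomial. If $\ell$ has slope $s$, then

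$$f'(i)=s+\alpha(i-i'),\qquad f'(i')=s-\alpha(i-i').\tag{2}$$

So each slab contains $O(\log p)$ common letters, and the integer $f'(i)+f'(i')$ takes at most two values. For a fixed value of this sum, the two derivatives order the letters oppositely. Comparing first and last terms, a common subsequence with a fixed sum therefore lies in a single slab of one of the two blocks. Thus blocks with different names have common subsequences of length $O(\log p)$.

The pairs of blocks matched by twins form an off-diagonal chain. Pairs with different names contribute $O(B\log p)$ in total. By Lemma 4, whp there are only $U=O(B/p)$ pairs with equal names. Such a chain gives at most $Ub$ candidate pairs of equal letters, and each side meets at most $Um$ slabs. Since $U^2bm=O(B^2)$, Lemma 5 and a union bound over $2^{O(B)}$ chains bound their contribution by $O(B)$. ∎

*Proof of Theorem 2.* For (a), take $p\le k^{2/5}$ of order $k^{2/5}$, $m=\lfloor\sqrt p\rfloor$ and $B=\lceil n/b\rceil$.

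For (b), order all $p^3$ polynomials of degree at most two as follows. Choose $i$ uniformly. Sort by $f(i)$, using a uniformly random order of $\mathbb F_p$. Then sort by increasing $f'(i)$, and break the remaining ties at random.

If two samples use $i\ne i'$, a common subsequence visits fewer than $2p$ pairs $(f(i),f(i'))$. By (2), it has at most two elements for each.

The event $i=i'$ has probability $1/p$. Two uniform orders of $p$ elements have a common subsequence longer than $6\sqrt p$ with probability at most $4^{-6\sqrt p}$. So in this case the expected length is $O(\sqrt p\cdot p\cdot\sqrt p)$. The overall expectation is $O(p)$. Restrict to $n$ elements, where $n\le p^3=O(n)$. ∎

## 4. The counterexample

We use the Orlicz norm $\|Z\|=\inf\{c>0:\mathbb Ee^{|Z|/c}\le e\}$. Given two linear orders on $[q]$ and a strict chain $g\subset[q]^2$, let $Z(g)$ be the largest size of a subset of $g$ that is also a chain when its two coordinates are compared in these two orders.

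**Theorem 7.** *There are $\varepsilon\in(0,1/4]$ and a positive integer $\Lambda$ with the following property. For every large $L$, with $q=2^{\Lambda L}$, there exist a finite set $\mathcal T$ of types, a random order on $[q]$ for each type, and a symmetric function $F:\mathcal T^2\to[0,\infty)$, such that:*

1. *For each $\sigma$, the average of $F(\sigma,\sigma')^2$ over $\sigma'$ is at most $1$.*
2. *For independent orders of types $\sigma,\sigma'$ and every fixed strict chain $g$,*
$$\|Z(g)\|\le F(\sigma,\sigma')\,q^{1/4-\varepsilon}|g|^{1/4}.$$
3. *If $J\subset J^*$ are dyadic intervals with $|J^*|\ge2^\Lambda|J|$, then in each of the orders no element outside $J^*$ lies between two elements of $J$.*

Take such a $q$ and a prime $p\in[q^{10},2q^{10}]$. Use the word of Section 3 with

$$m=q,\qquad\lambda=\lceil q^{1-2\varepsilon}p^2\rceil,\qquad B=q\lambda.$$

It has $k=qp^2$ letters and length $n=Bqp$. Divide it into $q$ *segments* of $\lambda$ blocks. Independently give each letter $a$ a uniform type $\sigma_a$ and an order $\pi_a$ of that type on the segments.

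The permutation is given by two orders on the positions. The first is left to right. The second sorts by letter $a$ (in any fixed order), then by segment according to $\pi_a$, and then by independent uniform keys. Twins of length $N$ are $N$ pairs, on $2N$ distinct positions, forming a chain in both orders.

Write $X\lesssim Y$ for $X\le Y(\log p)^{O(1)}$. By Chernoff's inequality, whp

$$\text{each name occurs at most $2\lambda/p^2$ times in each segment.}\tag{3}$$

In particular, each letter occurs at most $2B/p$ times.

**Lemma 8.** *Whp, for every strict chain $g\subset[q]^2$, one can exclude at most $2q$ letters so that every off-diagonal chain $\Gamma$ of pairs of the other letters satisfies*
$$\sum_{(a,a')\in\Gamma}Z_{\pi_a,\pi_{a'}}(g)\lesssim kq^{1/4-\varepsilon}|g|^{1/4}.$$

*Proof.* Apply Lemma 4 to the relations $F\ge x$, for $x=1,2,4,\dots,q$. Whp $\sum_\Gamma\min(F(\sigma_a,\sigma_{a'}),q)\lesssim k$ for all $\Gamma$.

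Call a pair exceptional if its $Z(g)$ exceeds $(\log p)^2$ times the bound in Theorem 7(2). The probability that some $g$ has $q$ disjoint exceptional pairs is at most $4^qk^{2q}e^{q(1-(\log p)^2)}=o(1)$. Exclude the letters of a maximal disjoint family of exceptional pairs, and use $Z\le q$. ∎

Colour the blocks by one binary digit of their index. For a power of two $\ell\le2b$, cut each block into consecutive *$\ell$-pieces* of length $\ell$, the last possibly shorter. Identify pieces and blocks with their sets of letters, and put $W_\Gamma(I,I')=|\Gamma\cap(I\times I')|$.

**Lemma 9.** *Whp the following holds for every such colouring and every $\ell$. Let $J,J'$ be intervals of segments, and let $\Gamma$ be a set of letter pairs in which each letter occurs at most $\Delta$ times. Let $(I_u,I'_u)_u$ be a strict chain, where the $I_u$ are $\ell$-pieces in $J$ of one colour and the $I'_u$ are blocks in $J'$ of the other colour. Then*
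$$\sum_uW_\Gamma(I_u,I'_u)\lesssim\frac{\lambda\sqrt{|J||J'|}\,|\Gamma|}{p^2}+\lambda(|J|+|J'|)\Big(1+\frac\Delta p\Big).$$

*Proof.* Expose the blocks of the first colour. We may assume that they obey (3). Let $\mathcal H(\Gamma,x)$ be the set of pairs $(I,S)$ with $W_\Gamma(I,S)\ge x$, where $I$ is a piece of this colour in $J$ and $S$ is a name.

For a fixed such set $\mathcal H$, the expected number of strict chains of $U$ piece–block pairs drawn from $\mathcal H$ is at most
$$\binom{\lambda|J'|}{U}\frac{(|\mathcal H|/p^2)^U}{U!}.$$
A union bound shows that whp, for every set $\Gamma'$ of letter pairs and $\mathcal H=\mathcal H(\Gamma',\frac12(\log p)^2)$, all such chains satisfy
$$U\lesssim\sqrt{\lambda|J'||\mathcal H|}/p+|\Gamma'|+1.\tag{4}$$

Now take $(\log p)^2\le x\le|\Gamma|$, and sample $\Gamma$ at rate $(\log p)^2/x$. By Chernoff's inequality, some sample $\Gamma'$ has size $\lesssim|\Gamma|/x$ and satisfies
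$$\mathcal H(\Gamma,x)\subset\mathcal H(\Gamma',\tfrac12(\log p)^2)\subset\mathcal H(\Gamma,x/4).$$
By (1), summing over pairs of names,
$$\sum_{S,S'}W_\Gamma(S,S')^2\le4|\Gamma|^2+4p\Delta|\Gamma|+p^2|\Gamma|.$$
Together with (3), this gives
$$x^2|\mathcal H(\Gamma,x/4)|=O\big(\lambda|J|p^{-2}(|\Gamma|+p\Delta+p^2)^2\big).$$
By (4), the terms with $W_\Gamma\in[x,2x)$ obey the claimed bound. Sum over dyadic $x$. The terms below $(\log p)^2$ contribute $\lesssim\lambda|J'|$. ∎

*Proof of Theorem 1.* Fix a word and orders satisfying (3) and Lemmas 6, 8 and 9. Only the keys remain random. Suppose there are twins of length at least $B(\log p)^C$, for a large constant $C$. We thin their pairs, losing a factor $(\log p)^{O(1)}$ independent of $C$. By Lemma 6, we may first discard all pairs of equal letters.

*Step 1: segments.* The segment pairs in use form a chain. After thinning, and possibly swapping the twins, its second coordinates are distinct. The partners of the different first coordinates $j_t$ then span disjoint intervals.

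Split each of these intervals into $O(\log q)$ dyadic intervals, and keep the most popular one, $J_t^*$. Within it keep the most popular dyadic interval $J_t$ of size $\max(1,2^{-\Lambda}|J_t^*|)$. We may assume that all $J_t$ have the same size $r$. Then $g=\{(j_t,\min J_t)\}_t$ is a strict chain of size at most $q/r$.

Discard the at most $4qB/p$ pairs involving letters excluded by Lemma 8. Let $\Gamma_t$ be the set of letter pairs used between $j_t$ and $J_t$; we update it after each later thinning. By Theorem 7(3), a letter pair $(a,a')$ belongs to at most $Z_{\pi_a,\pi_{a'}}(g)$ of the sets $\Gamma_t$. Hence
$$T:=\sum_t|\Gamma_t|\lesssim kq^{1/2-\varepsilon}r^{-1/4}\le B.\tag{5}$$

*Step 2: blocks.* If at least half of the pairs have both positions in one block, keep those. In this case call the diagonal block pairs *boxes*.

Otherwise keep the pairs joining different blocks. After thinning, on one side each block has only one partner block. The partners of the positions in such a block span an interval inside its partner block, and these intervals are disjoint. We may assume that their lengths lie in $(\ell/2,\ell]$. Each interval meets at most two $\ell$-pieces, and each piece meets at most three intervals. So a constant fraction of the pairs lies in a strict chain of piece–block pairs, which we call *boxes*. Finally, we may assume that one fixed binary digit of the block index separates the pieces from the blocks.

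*Step 3: candidates.* Call a letter *heavy* if it occurs in more than $p$ remaining pairs. Keeping a third of the pairs, we may assume that either no letter is heavy or all letters on one side are heavy. Let $N$ be the number of pairs left. Put $\Delta=p$ in the first case and $\Delta=2B/p$ in the second.

Let $\mathcal C$ consist of the position pairs that, for some $t$, lie in a box between $j_t$ and $J_t$ and have their letter pair in $\Gamma_t$. Then
$$|\mathcal C|\lesssim\lambda\sqrt r\,T/p^2+B(1+\Delta/p).$$
For diagonal boxes this follows from (1) and (3). Otherwise it follows from Lemma 9, applied to each $\Gamma_t$ or its transpose.

*Step 4: keys.* Apply Lemma 5, with groups indexed by (letter, segment). If no letter is heavy, the first twin meets at most $T$ groups, and (5) gives
$$|\mathcal C|T\lesssim\lambda k^2q^{1-2\varepsilon}/p^2+B^2\lesssim B^2.$$
In the heavy case, one twin meets $T'\le6qN/p$ groups and $|\mathcal C|\lesssim q^2B$. Thus $|\mathcal C|T'\lesssim BN$.

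For large $C$, Lemma 5 gives probability at most $2^{-N}$ in both cases. The set $\mathcal C$ is specified by the $j_t$, $J_t$, $\Gamma_t$ and the boxes, which takes $\lesssim B$ bits. So a union bound rules out all these configurations.

Some outcome therefore has all twins of length $\lesssim B$. We have $B^3\le2q^{-2\varepsilon}n^2$ and $n\le q^{34}$. Consecutive values of $L$ give values of $n$ within a constant factor, and $\tau$ is nondecreasing. The theorem follows. ∎

## 5. Proof of Theorem 7

Notation in this section is independent of Sections 3 and 4, apart from the statement of Theorem 7. All implied constants are absolute.

The orders are lexicographic in tests read from binary digits. Random shuffles obey the square-root law, up to a constant factor per shuffle. Each shuffle is followed by a short increasing test. Between shuffles we place sparse decreasing tests, whose random cyclic shifts stop them from reinforcing each other. When an increasing test of one order meets a decreasing test of the other at a suitable stage, the common subsequence loses a large constant factor. We make this happen at a positive proportion of the stages.

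### 5.1. Probabilistic tools

By Jensen's inequality, the maximum of $N$ variables of norm at most $f$ has norm at most $(1+\ln N)f$. We need a similar bound for sums.

**Lemma 10.** *Suppose $0\le Z\le\max_\Pi\sum_{E\in\mathcal E_\Pi}Z_E$, with at most $4^N$ indices $\Pi$ and $N\ge1$. Let $\xi\ge0$ have norm $O(1)$. Suppose that $\xi$ and the families $\mathcal E_\Pi$ are measurable in a $\sigma$-field, given which the $Z_E$ in each family are independent and have norm at most $f$. If*
$$\mathbb E[e^{|\mathcal E_\Pi|}\mid\xi]\le e^{O((1+\xi)N)}\quad\text{for all }\Pi,$$
*then $\|Z\|=O(Nf)$.*

*Proof.* Summing over $\Pi$ gives $\mathbb E[e^{Z/f}\mid\xi]\le e^{O((1+\xi)N)}$. By Jensen's inequality, $\mathbb Ee^{Z/(CNf)}\le\mathbb Ee^{O(1+\xi)/C}\le e$ for a large constant $C$. ∎

**Lemma 11.** *Take $a$ sets of at most $n$ objects each. In round $j=1,2,\dots$, every object receives a uniform value in $[G]$, where $G\ge2$. For round $j$ the objects are divided in advance into groups of size at most $n/(G^{6j}\log2a)$. Different groups and different rounds are independent. Then there is $\xi$ of norm $O(1)$ such that, for all $j$, each set has at most $\xi nG^{-j}$ objects with any given first $j$ values.*

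*Proof.* Condition on the earlier rounds, and consider the objects in one set with given first $j-1$ values. The number receiving a given next value exceeds its mean by $yn(2G)^{-j}$ with probability at most $\exp(-2y^2G^{2j}\log2a)$, by Hoeffding's inequality. For $y\ge1$, summing over the $aG^j$ choices and over $j$ gives at most $e^{-y^2}$. If none of these events occurs, the bound holds with $\xi=1+y$. ∎

### 5.2. The orders

Choose powers of four
$$1\ll\nu\ll R\ll n_0\ll\omega\ll h,$$
each sufficiently large in terms of the previous ones. Put
$$w=\omega h,\quad\kappa=\nu w,\quad G=2^w,\quad K=G^{\sqrt\nu},\quad M=\nu K\kappa,\quad\Lambda=1600M.$$
Identify $[q]$ with the binary strings of length $H=\Lambda L$. A *depth-$j$ interval* consists of the strings with given first $j$ bits. There are three kinds of *tests*.

- A *shuffle* at depth $e$ assigns an independent uniform number in $[0,1)$ to each depth-$e$ interval. These intervals are its *atoms*. We ignore the null event of a tie.
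- An *ascent* at depth $e$ returns the integer formed by bits $e+1,\dots,e+h$. The depth-$(e+h)$ intervals are its *subatoms*.
- A *wave* at depth $j$ returns $(c-v)\bmod G$. Here $v$ is formed by bits $j+1,\dots,j+w$, and $c\in\{0,\dots,G-1\}$ is independent and uniform for each depth-$j$ interval. The intervals of depths $j$ and $j+w$ are its *parents* and *children*.

A *pattern* is a pair of disjoint arcs of length $w$ in $\mathbb R/\kappa\mathbb Z$, with endpoints at multiples of $\kappa/R$. It *covers* $\Delta$ if each of $\pm\Delta$ lies in one of the arcs, at distance at least $w/10$ from its endpoints. It *grazes* $\Delta$ if an endpoint is within $\kappa/R$ of $\Delta$ or $-\Delta$.

For every $\Delta$, a proportion $\Omega(\nu^{-2})$ of the patterns cover it: use one arc for both points if their distance is at most $w/2$, and two arcs otherwise. A proportion $O(1/R)$ graze it. Fix a sequence of patterns of period $n_0$ such that, for every $\Delta$ and every shift $j$:

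**(P)** In each period, $O(n_0/R)$ patterns graze $\Delta$, and for $\Omega(n_0/\nu^4)$ indices $k$ both pattern $k$ and pattern $k+j$ cover $\Delta$.

A random period works by the bounded differences inequality, since the number of inequivalent $\Delta$ is bounded in terms of $R$.

The *sites* are the depths $0=s_1<s_2<\dots<s_{1000L}$ whose gaps repeat periodically: $80$ gaps of $M$, then $20$ gaps of $4M$. *Epoch* $k$ is the depth interval $[(k-1)\Lambda,k\Lambda]$. It contains ten periods of sites.

A *type* is a vector $(U_i)\in[K]^{1000L}$. It has the following tests:

- a shuffle followed by an ascent at each depth $s_i+\kappa U_i$;
- a final shuffle at depth $H$;
- a wave on each interval $[j,j+w]$ in epoch $k$ that projects onto an arc of pattern $k$ and is more than $3\kappa$ from all shuffle depths and from both ends of the epoch.

List the tests by depth, and order $[q]$ lexicographically by their values. Atoms are contiguous in this order, and every depth interval of length $\Lambda$ contains a shuffle. This proves part 3 of Theorem 7.

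### 5.3. Signatures

Fix two types and a nonempty strict chain $g$, viewed as a line of $|g|$ points. Each of the two coordinates, or *sides*, brings its own tests and epochs, and its dyadic intervals cut $g$ into intervals. From now on the *length* of an interval is its number of points of $g$. Its *level* is $\log(q/\text{length})$.

For $z\in g$ and a given side, let $j+\delta_j(z)$ be the level of the depth-$j$ interval containing $z$. This level is nondecreasing in $j$. Also $\delta_j\ge0$, $\delta_H=0$ and $\delta_0=\log(q/|g|)$. For each of the $2L$ epochs put
$$\phi=\lfloor\min\delta_j\rfloor,\qquad d=\lfloor\max\delta_j\rfloor+1-\phi,$$
with $j$ ranging over the epoch. These numbers form the *profile* of $z$. Let $D$ be the sum of all the $d$'s.

**Lemma 12.** *At least half of the points have $D\le8\delta_0+40L$.*

*Proof.* For uniform $z$, the sequence $2^{\delta_j}$ is a supermartingale, because an interval has at most two nonempty halves. In one epoch, let $U$ and $V$ be the largest rise and fall of $\delta_j$ from its initial value, and let $W\ge-U$ be its net fall.

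The maximal inequality gives $\Pr(U\ge x)\le2^{-x}$, so $\mathbb EU<3/2$. Stopping at the first fall of at least $x$ gives $\Pr(V\ge x)\le2\Pr(W+1\ge x)$. Hence $\mathbb EV\le2\mathbb EW+5$. The net falls on each side sum to $\delta_0$, and $d\le U+V+2$. Thus $\mathbb ED\le4\delta_0+17L$, and Markov's inequality applies. ∎

For a shuffle at depth $e$, let $x$ be the level of the atom containing $z$, rounded up. Define $x^+$ likewise for the subatom. The *signature* of $z$ records its profile, $\lfloor\delta_0\rfloor$, and all the offsets
$$x-e-\phi,\qquad x^+-e-h-\phi,$$
which lie in $\{0,\dots,d\}$. The last $\phi$ on each side is zero, and consecutive $\phi$'s differ by at most the sum of their $d$'s. So a given list of $d$'s belongs to at most $\prod(d+1)^{O(1)}$ signatures. Consequently
$$\sum_{\text{signatures}}2^{-D/100}\le2^{O(L)}.\tag{6}$$

**Proposition 13.** *For each signature $\Sigma$ there are weights $W_\Sigma(\sigma,\sigma')$, independent of $g$, such that the set $\Omega$ of points with signature $\Sigma$ satisfies*
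$$\|Z(\Omega)\|\le W_\Sigma(\sigma,\sigma')\sqrt{|g|}.$$
*The root mean square of $W_\Sigma$ over all pairs of types is at most $2^{D/100-hL/\nu^6}$.*

*Deduction of Theorem 7.* Put $F_0=\sum_\Sigma2^{-D/32}W_\Sigma$. By (6), its root mean square is at most $2^{O(L)-hL/\nu^6}$. On the set of points given by Lemma 12, the norm of $Z$ is at most
$$2^{(8\delta_0+40L)/32}F_0\sqrt{|g|}\le2^{2L}F_0\,q^{1/4}|g|^{1/4}.$$
Treat the remaining points as a new strict chain and repeat. The resulting geometric series gives the same bound for $\|Z(g)\|$, up to a constant.

Add $F_0$ to its transpose. Discard the types whose row has mean square more than twice the overall mean square. At least half remain, so each remaining row still has root mean square at most $2^{O(L)-hL/\nu^6}$. Since $h\gg\nu$, rescaling gives parts 1 and 2 with $\varepsilon=1/\Lambda$. ∎

It remains to prove Proposition 13. Fix a signature and two types for which $\Omega\ne\varnothing$ for some $g$; otherwise take weight zero.

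### 5.4. Separating the tests

The *range* of epoch $k$ is $[(k-1)\Lambda+\phi,\,k\Lambda+\phi+d]$. The *span* of a wave at depth $j$ is $[j+\phi,\,j+w+\phi+d]$. These contain the corresponding levels for every point of $\Omega$. Distances between epochs are distances between their ranges.

An epoch is *$\theta$-rough* if it is first, is last, or has $d>\theta$. It is *$\theta$-calm* if no $\theta$-rough epoch of either side is within $20\Lambda$ of it.

Levels are monotone in depth, so an interval of $x$ levels meets $O(1+x/\Lambda)$ ranges with $d\le M$. It follows that, for $1\le\theta\le M$ and $u\ge1$,
$$O\big(u(1+D/\theta)\big)\text{ epochs are within }u\Lambda\text{ of a $\theta$-rough epoch.}\tag{7}$$

Number the shuffles of both sides so that $x_1\le x_2\le\cdots$, respecting depth on each side. The *owner* of shuffle $i$ is the side it belongs to. Put
$$\alpha_i=q2^{-x_i},\qquad\beta_i=q2^{-x_i^+},\qquad b_i=x_i^+-x_i\ge0.$$
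Atoms and subatoms meeting $\Omega$ have lengths in $[\alpha_i,2\alpha_i)$ and $[\beta_i,2\beta_i)$, respectively. Also $|b_i-h|\le d$.

A shuffle is *tame* if its epoch is $(\kappa/1000)$-calm and no other shuffle has its level $x$ within $100\kappa$. Otherwise it is *wild*.

**Deleting waves.** Delete all waves in epochs that are not $M$-calm. Also delete all waves whose span comes within $\kappa$ of $x_i$ for a wild $i$.

**Cuts.** Put $y_0=\lfloor\delta_0\rfloor$, and $y_i=x_i$ for wild $i$. For tame $i$, let $y_i$ be the least integer in $[x_i+\kappa,x_i+2\kappa]$ at distance at least $\kappa/100$ from all remaining spans. It exists because at most eight spans are nearby, each shorter than $\kappa/100$. Put $\gamma_i=q2^{-y_i}$. Then $\gamma_{i-1}\ge\alpha_i\ge\gamma_i\ge1$.

The waves of *stage $i$* are the remaining waves with spans between $y_{i-1}$ and $y_i$. Such a wave is *late* if its span reaches beyond $x_i$, and *early* otherwise. Late waves occur only at tame stages. There are $O(1)$ of them per stage. By the $3\kappa$ gap in the construction, all the owner's waves of stage $i$ are early and precede its shuffle.

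**Deleting ascents.** A tame shuffle is a *conflict* if some remaining wave of the other side satisfies
$$j+\phi+d\le x_i,\qquad j+w+\phi\ge x_i^+.\tag{8}$$
A tame non-conflict is *clear* if $b_i\le w$ and every late span starts at or after $x_i+9b_i$. Keep the ascents of conflicts and clear shuffles, and delete the others.

Let $J$ count $w$ for each deleted wave and $h$ for each deleted ascent. Splitting $\Omega$ by the values of the deleted tests produces at most $2^J$ parts, on each of which the remaining tests determine the orders. So, at the cost of a factor $2^J$, we may define $Z$ using only the remaining tests.

**Clusters.** For a scale $\gamma\in\{\alpha_i,\gamma_i:i\ge1\}$, cut $g$ into consecutive intervals of length $\gamma$. On each side, take the greatest depth at which all intervals meeting $\Omega$ have length at least $\gamma$. Each of the length-$\gamma$ intervals meets at most two of these. Classify points by these two binary choices, and by the index modulo three of their length-$\gamma$ interval.

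Doing this for all scales splits $\Omega$ into $2^{O(L)}$ parts. We bound each separately, and still call it $\Omega$. It is a union of *$\gamma$-clusters*, each of diameter less than $\gamma$, at mutual distances greater than $2\gamma$. Clusters of different scales are nested. If $\gamma'\ge\gamma$ is a power of two, then
$$\text{an interval of length at most $2\gamma'$ meets at most $\gamma'/\gamma$ of the $\gamma$-clusters.}\tag{9}$$
Call the $\gamma_i$-clusters *$i$-grains* and the $\alpha_i$-clusters *$i$-units*. The only $0$-grain is $\Omega$.

The *past* at stage $i$ consists of the remaining tests of stages at most $i$. It is an initial segment of the tests on each side, and is constant on each $i$-grain. Every later random variable is attached to an interval of length less than $2\gamma_i$, and so affects at most one $i$-grain. Therefore, given the past, the values of $Z$ on disjoint unions of $i$-grains are independent.

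### 5.5. One stage

A *state* is a pair $(X,\mu)$, where $X$ is a side and $\mu\ge\gamma_i$ is a power of two. A *cell* in this state is a union of at most $\mu/\gamma_i$ of the $i$-grains on which all past tests of $X$ are constant. Let $f_i(X,\mu)$ be the supremum of $\|Z(E)\|/\sqrt\mu$ over all values of the past and all such cells $E$, with the norm taken conditionally on the past.

We start in the state $(1,\gamma_0)$, where $\gamma_0\le2|g|$. At the last stage a cell has at most one point, so $f\le1$.

We define transitions from a state $(X,\mu)$ at stage $i-1$. Choose a power of two $t\le\min(2^{2\kappa},\mu/\gamma_{i-1})$, and put $a=2\mu/(t\gamma_{i-1})$. Let $P$ own shuffle $i$, and let $Q$ be the other side. If $Q$ has $v$ waves of stage $i$, put
$$A=\begin{cases}G^v&\text{if }Q=X,\\aG^v&\text{if }Q\ne X.\end{cases}$$
Define $A_0$ in the same way, counting only early waves.

The stage is *open* if $\mu/A^2\ge\alpha_i$, and *locked* otherwise. A locked stage is *borderline* if $\mu/A_0^2>\alpha_i$. The next state $(X',\mu')$ and a factor $c_i$ are given by this table.

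| Case | Next state | $c_i$ |
|---|---|---|
| open | $(Q,\mu/A^2)$ | $1$ |
| locked, no remaining ascent | $(P,\alpha_i)$ | $1$ |
| locked, clear, no late wave | $(Q,\alpha_i)$ | $1$ |
| locked, clear, some late wave | $(P,\beta_i^2/\alpha_i)$ | $1$ |
| locked, conflict | $(P,\beta_i)$ | $2^{-b_i/2}$ |

At a borderline stage, multiply $c_i$ by $A/A_0=G^{O(1)}$.

**Lemma 14.** *For every state reached by these transitions,*
$$f_{i-1}(X,\mu)\le O(1)\sum_tc_i\,f_i(X',\mu').$$

*Proof.* Split a cell into *classes* by the past values of the side other than $X$. Each class has at most $2^{2\kappa}$ grains. Indeed, for $i>1$ the table shows that either it lies in an atom of shuffle $i-1$, or $\mu\le\alpha_{i-1}$.

By the triangle inequality, it suffices to treat the union $E$ of the classes with more than $t/2$ and at most $t$ grains. There are at most $a$ of them.

*Equidistribution.* In the open case, let the *objects* be the $i$-grains, put $(\gamma,A_*)=(\gamma_i,A)$, and expose all waves of stage $i$. In the locked case, let the objects be the $i$-units, put $(\gamma,A_*)=(\alpha_i,A_0)$, and expose only the early waves. The exposed waves are constant on objects. Each class has at most $n=t\gamma_{i-1}/\gamma$ objects.

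We check the hypotheses of Lemma 11, assuming that the stage has a wave. That wave lies in an $M$-calm epoch. So $X$ has a past shuffle at level at least $y_{i-1}-O(M)$, and in particular $i>1$. The cell lies in one atom of this shuffle. Thus the actual number $a'$ of classes satisfies $\log2a'=O(M)\le G^{2\sqrt\nu}$.

On each side, no shuffle separates the waves of this stage, so they come from at most two epochs. Hence at most eight of their spans start in any half-open interval of length $\kappa$. In order of starting point, the $j$th span therefore starts at or after $y_{i-1}+j\kappa/800$. By (9), each of its parents contains at most $nG^{-j\nu/800}$ objects. Lemma 11 applies and gives $\xi$.

On each side, the past and the exposed waves sort the objects into linearly ordered *columns*. Allowing empty columns, $Q$ has $A_*$ columns and $P$ has $A_P$, where $A_PA_*=aG^u$ and $u$ waves were exposed. Each pair of columns contains at most
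$$\xi nG^{-u}=\frac{2\xi\mu}{\gamma A_PA_*}$$
objects.

Give an object in $P$-column $c\in\{0,\dots,A_P-1\}$ the *height* $(c+\text{its shuffle value})/A_P$. Height is monotone in the order of $P$. For an interval $I\subset[0,1)$, the expected number of objects in a given $Q$-column with height in $I$ is at most
$$2\xi\mu|I|/(\gamma A_*).\tag{10}$$
Here the expectation is over the shuffle, whose atoms are independent.

*Open case.* Put $\mu'=\mu/A^2$. Cut the heights into $A$ equal strips, obtaining an $A\times A$ grid. A common subsequence lies on one of at most $4^A$ monotone paths, each with fewer than $2A$ boxes.

For a fixed path, let $V$ be its number of grains divided by $\mu'/\gamma_i$. By (10), its mean is at most $4\xi A$. Each atom contributes at most $\alpha_i/\mu'\le1$. Thus $\mathbb E[e^V\mid\xi]\le e^{O(\xi A)}$. The boxes of the path split into at most $2A+V$ cells in the state $(Q,\mu')$. Lemma 10 gives
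$$\|Z(E)\|=O(A\sqrt{\mu'})f_i=O(\sqrt\mu)f_i,$$
where $f_i$ is evaluated at the next state.

*Locked case.* We first show that every unit $U$ satisfies
$$\|Z(U)\|=O(\sqrt{\alpha_i})f_i,\tag{11}$$
with an additional factor $2^{-b_i/2}$ in a conflict, up to the factor $O(1+b_i)$ for choosing subatoms that is discussed below. In the clear case, leave the late waves unexposed. Their parents have length at most $\alpha_i$, so each meets at most one unit. In the other cases, condition on the whole past at stage $i$. In all cases the $Z(U)$ are conditionally independent.

If there is no ascent, or the shuffle is clear with no late wave, then $U$ is itself a cell. So (11) holds.

Suppose the shuffle is clear with a late wave, and put $N=2^{b_i}\le G$. The unit meets fewer than $2N$ subatoms. If $N=1$, it is a cell. Otherwise, coarsen the value of the first late wave to $N$ equal intervals. All earlier tests of $Q$ are constant on $U$. The parents of this wave have length at most $\beta_iN^{-8}$, so Lemma 11 applies, with one round and the subatoms as sets. Each box of the resulting $2N\times N$ grid splits into at most $1+\xi'$ cells in the state $(P,\beta_i/N)$, where $\|\xi'\|=O(1)$. Lemma 10 gives $\|Z(U)\|=O(N\sqrt{\beta_i/N})f_i$, which is (11).

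Suppose the shuffle is a conflict. By (8), $U$ lies in one parent of a wave of $Q$ whose children have length at most $\beta_i$. Split $U$ at the wrap-around point of this wave. In each part, $Q$ orders different children from right to left, while $P$ orders different subatoms from left to right. Two points separated by a whole subatom lie in different children. Hence a common subsequence meets at most two subatoms in each part. The part of $U$ in a subatom is a cell in the state $(P,\beta_i)$. Taking the maximum over fewer than $2^{b_i+1}$ subatoms gives
$$\|Z(U)\|=O\big((1+b_i)2^{-b_i/2}\sqrt{\alpha_i}\big)f_i.$$
Accordingly, **in a locked conflict the factor $c_i$ is understood to include $1+b_i$**. This is at most $\kappa$, since the shuffle is tame.

Now let $N$ be the largest power of two not exceeding $\min(A_0,\sqrt{\mu/\alpha_i})$. Merge the $Q$-columns into $N$ equal consecutive groups, and cut the heights into $N$ strips. By (9), each atom meets at most one unit. By (10), the number of units on a fixed monotone path is therefore a sum of independent indicators with mean at most $4\xi\mu/(\alpha_iN)$.

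The quantity $\mu/(\alpha_iN)$ is at least $N$. It is at most $2\sqrt{\mu/\alpha_i}$ unless the stage is borderline, when it is at most $(A/A_0)\sqrt{\mu/\alpha_i}$. Lemma 10, together with the bounds for a unit, finishes the proof. ∎

Iterating Lemma 14, we may take
$$W_\Sigma=2^{O(L)}\sum_{\mathbf t}2^J\prod_ic_i,\tag{12}$$
where $\mathbf t$ runs over the at most $\kappa^{O(L)}$ admissible sequences of choices of $t$. This expression depends only on the signature and the types.

### 5.6. Conflicts outweigh the costs

Fix $\mathbf t$. Call stage $i$ *rare* if its shuffle is not a final shuffle and either the stage is borderline, or $i>1$ and $x_i-x_{i-1}\le100\kappa$. Let $\rho$ be the number of rare stages.

**Lemma 15.**
$$J+\sum_i\log c_i\le-\Omega(hL/\nu^5)+O(L\log\kappa+D/\nu+w\rho+M).$$

*Proof.* Borderline factors contribute $O(w\rho)$, and the factors $1+b_i$ contribute $O(L\log\kappa)$. By (7), there are $O(1+D/\kappa+\rho)$ wild shuffles. Their ascents fit within the error term.

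*Waves.* There are $O(1+D/M)$ epochs that are not $M$-calm, each with $O(M/\kappa)$ waves. A wild shuffle deletes $O(1+d/\kappa)$ waves from each of $O(1)$ other epochs, and each such epoch is affected by $O(1)$ shuffles. So deleted waves cost $O(M+D/\nu+w\rho)$.

*Ascents.* Put $\theta=h\sqrt\omega$. Group the epochs of side 1 into *windows* of $n_0$ consecutive epochs. A window is *steady* if no $\theta$-rough epoch is within $50\Lambda$ of it. By (7), all but $O(1+D/\theta)$ windows are steady, and all but $O(n_0(1+D/\theta))$ epochs meet a steady window. The ascents in the exceptional epochs cost $O(M+D/\nu)$.

Near a steady window, the values of $\phi$ on each side agree to within $O(n_0\theta)$. This is negligible compared with $\kappa/R$. Let $\Delta$ be the difference between a value of $\phi$ on side 1 and one on side 2. Shuffle depths are multiples of $\kappa$. So, relative to the other side's patterns, each of $x_i$, $x_i^+$ and $x_i+9b_i$ lies at $\pm\Delta+O(n_0\theta)$. Also $b_i\le w$.

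If a tame shuffle here is neither clear nor a conflict, some late wave has an endpoint within $O(\theta)$ of $x_i$. Its pattern grazes $\Delta$. By (P), these ascents cost $O(hL/R)$ in total.

*Conflicts.* In a steady window there is a fixed shift $j$ such that each epoch $k$ of side 1 overlaps epoch $k+j$ of side 2 in at least $0.49\Lambda$ levels. Trim $M$ from each end of the overlap. More than four periods of sites remain.

By (P), for $\Omega(n_0/\nu^4)$ values of $k$ both patterns cover $\Delta$. Call such an overlap *good* if it contains no wild shuffle. Every shuffle in a good overlap is a conflict: tameness ensures that the covering wave is present and has not been deleted.

**Claim.** *Every good overlap contains a locked stage.*

Suppose all its stages are open. Let $\mu_i$ be the mass parameter after stage $i$, and put
$$z_i=\frac{\log(\mu_i/\alpha_i)}M\ge0,\qquad u_i=\frac{x_i-x_{i-1}}M.$$
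We have $\log a=Mz_{i-1}+O(\kappa)$ and $vw=O(M/\nu)$. So, up to an error $O(1/\nu)$, the open transition gives
$$z_i=\begin{cases}u_i+z_{i-1}&\text{if stages $i-1,i$ have the same owner},\\u_i-z_{i-1}&\text{otherwise}.\end{cases}\tag{13}$$
Up to the same error, the numbers $x_i/M$ form two translates of the site sequence, which has period $160$ in these units. Let their relative shift be $s\in[-80,80]$. The argument uses $O(1)$ stages and has fixed slack, so we omit these errors.

If $|s|\ge20$, there is an interval of length $20$ in which one side has gaps $1$ and the other has gaps $4$. Take consecutive shuffles $i<i'$ of the sparse side near its middle. By (13), $z_i\le1$ and $z_{i'-1}\ge3-z_i\ge2$. Then $z_{i'}\le1-2<0$, a contradiction.

If $|s|<20$, then for each $c\in\{1,4\}$ there is an interval of length $60$ in which both sides have gaps $c$. For at least one of these $c$, the number $s/c$ is within $0.4$ of an integer. There the shuffles come in pairs $(i,i+1)$ with different owners, with $u_{i+1}\le0.4c$ and $u_{i+2}\ge0.6c$. By (13),
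$$z_i+z_{i+1}\le0.4c,\qquad z_{i+2}\ge0.6c-z_{i+1}\ge z_i+0.2c.$$
Three repetitions contradict $0\le z_i\le0.4c$. This proves the claim.

A locked conflict contributes $-b_i/2\le-(h-d)/\nu$, where $d$ belongs to its epoch. Choose one in each good overlap. Each epoch is charged $O(1)$ times. There are at least
$$\Omega(L/\nu^4)-O\big(n_0(1+D/\theta)+\rho\big)$$
good overlaps. Their total contribution is at most $-\Omega(hL/\nu^5)+O(M+D/\nu+w\rho)$. Since $R\gg\nu$, this absorbs the cost $O(hL/R)$. ∎

**Lemma 16.** *Fix a signature, a sequence $\mathbf t$, and a set $\mathcal R$ of stages. The proportion of pairs of types for which the signature is realizable, $\mathbf t$ is admissible, and $\mathcal R$ is the set of rare stages is at most $2^{O(L)}K^{-|\mathcal R|}$.*

*Proof.* Specify the interleaving of the two sides and the set of tame stages, in $2^{O(L)}$ ways. Then reveal the type coordinates in order of stage. The signature fixes the offsets, so $x_i$ is a known constant plus $\kappa$ times its type coordinate. It suffices to show that a rare stage allows only $O(1)$ values of this coordinate, given the earlier ones.

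This is clear for the condition $0\le x_i-x_{i-1}\le100\kappa$.

A borderline stage has a late wave, so it is tame. Let $\mathcal W$ be the set of waves that would remain if only shuffles $1,\dots,i-1$ were used in the rules for omitting and deleting waves. This set is already determined. When $i$ is tame, shuffles $i,i+1,\dots$ remove no further wave whose span starts before $x_i-4\kappa$. Indeed, such a removal would require an epoch with $d>\kappa/1000$ whose range contains $x_i$.

All earlier cuts and transitions depend only on waves whose spans start before $x_{i-1}+3\kappa<x_i-4\kappa$. So $X$, $\mu$, $a$ and $y_{i-1}$ are determined. Up to $O(1)$, the number $v$ counts the $Q$-waves of $\mathcal W$ whose spans start in $(y_{i-1},x_i]$.

For two tame choices $x<x'$ of $x_i$, the values of $v$ thus differ by $O((x'-x)/\kappa)$. The values of $\log(\mu/(A^2\alpha_i))$ then differ by at least
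$$(x'-x)(1-O(1/\nu))\ge\kappa/2.$$
A borderline stage confines this logarithm to a fixed interval of length $O(w)$. So at most one choice is borderline. ∎

*Proof of Proposition 13.* Since $K=G^{\sqrt\nu}$ and $\nu$ is large, Lemma 16 shows that, for each $\mathbf t$, the mean of $G^{O(\rho)}$ over pairs of types is $2^{O(L)}$. Here unrealizable or inadmissible pairs count as zero. By (12), Lemma 15 and the triangle inequality, the root mean square of $W_\Sigma$ is at most
$$2^{-\Omega(hL/\nu^5)+O(L\log\kappa+D/\nu+M)}.$$
We have $\kappa=\nu\omega h$ with $h\gg\omega$, and $L$ is large. So this is at most $2^{D/100-hL/\nu^6}$. ∎

This completes the proofs of Theorems 7 and 1.
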